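\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hR}{\mathfrak{h}_{\mathrm{r}}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\Pf}{P_{\mathrm{f}}}
\newcommand{\hH}{\hat H}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
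\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Logarithmic slowing down of the electron\\ in planar non-relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time motion of a spinless electron coupled to the quantized Maxwell field in two space dimensions, without an infrared cut-off. For any charge $e\neq0$, and in all states below an energy threshold, the entire excitation energy is radiated and $(\log t/t)\,x(t)$ converges to $4\pi/e^2$ times the momentum not carried away by photons. The total momentum is unrestricted, and at weak coupling the threshold exceeds thirteen times the rest energy. The proof combines an exact identity for the velocity with diamagnetic inequalities and a virial theorem for soft photons.
\end{abstract}

\section{Introduction}

In three space dimensions an electron coupled to the radiation field moves at large times with constant velocity. It drags infinitely many soft photons along, but their energy is finite, and so is the mass of the composite object, the infraparticle. This picture of Bloch and Nordsieck \cite{BN37} was put on a rigorous basis by J.~Fr\"ohlich \cite{Fr73} and A.~Pizzo \cite{Pi05} in the Nelson model, and by T.~Chen, Fr\"ohlich and Pizzo \cite{CFP10} in non-relativistic QED. In two space dimensions the picture breaks down, because the cloud needed to change the velocity of a charge has infinite energy. G.~Morchio and F.~Strocchi \cite{MS86} argued that charged particles are confined in this case. A.~Harte, P.~Taylor and \'E.~Flanagan \cite{HTF18} found from the classical self-force equations that a planar charge which is kicked out of rest returns to rest. The soliton asymptotics proven in \cite{Ko25} for the planar Maxwell--Lorentz system concern a neutral particle. For a non-zero charge and a quantized field we know of no theorem describing the motion at large times. We prove such a theorem here, at arbitrary coupling.

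The Hilbert space of the planar Pauli--Fierz model is $\cH=L^2(\R^2_x;\cF)$, with $\cF$ the bosonic Fock space over $L^2(\R^2_k)$. We write $N:=\dG(1)$, $\Hf:=\dG(|k|)$ and $\Pf:=\dG(k)$. In units in which $\hbar$, the speed of light and the bare mass equal one,
\begin{equation}\label{H}
H=\tfrac12v^2+\Hf,\quad v:=-i\nabla_x-a(e^{-ik\cdot x}g)-a^*(e^{-ik\cdot x}g),\quad
g(k):=\frac{e}{2\pi}\frac{\rho(k)}{\sqrt{2|k|}}\frac{k^\perp}{|k|}.
\end{equation}
Here $k^\perp:=(-k_2,k_1)$, and $\rho\in C_0^\infty(\R^2)$ is real, radial and equal to one for $|k|\le\kappa$, with some $\kappa>0$. Thus $e$ is the total charge. As $|k|^{-1/2}g\notin L^2$, the vector potential is not controlled by $\Hf$, and we define $H$ as a sum of positive forms. It commutes with the total momentum $P:=-i\nabla_x+\Pf$, and its fiber at $P=p$ is denoted $H_p$. We set
\[
E:=\inf\spec H_0,\quad \hH:=H-E,\quad \Pi_\eps:=\one(\hH\le\eps),\quad \cH_{\rm b}:=\bigcup_{\eps>0}\Ran\Pi_\eps,
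\]
and $Y(t):=e^{itH}Ye^{-itH}$, $\psi_t:=e^{-itH}\psi$. For $f\in L^2(\R^2)$ with compact support not containing zero, the outgoing photon operators are
\begin{equation}\label{aplus}
a_+^{(*)}(f)\psi:=\lim_{t\to\infty}e^{itH}a^{(*)}(e^{-it|k|}f)\psi_t,\qquad\psi\in\cH_{\rm b}.
\end{equation}
They define the radiated energy and momentum, and the subspace of states which radiate all their excitation energy:
\[
(\Hf^+,\Pf^+):=\int d^2k\,(|k|,k)\,a_+^*(k)a_+(k),\qquad \cH^+:=\ker(H-E-\Hf^+).
\]

\begin{theorem}\label{main} Let $e\neq0$.
\begin{enumerate}
\item[(a)] We have $\inf\spec H_p=E$ for all $p\in\R^2$. The limits (\ref{aplus}) exist, the operators $H,P,\Hf^+,\Pf^+$ commute, and $|\Pf^+|\le\Hf^+\le H-E$. For $\psi$ from a dense domain in $\cH$, $\|x(t)\psi\|=O(t/\log t)$.
\item[(b)] There is $\eps_0>0$ such that $\Ran\one(H-E<\eps_0)\subset\cH^+$. It can be chosen uniformly for $e$ in bounded sets. Any given $\eps_0<27/2$ has this property if $|e|$ is sufficiently small.
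\item[(c)] For all $\psi\in\cH^+$ and all bounded continuous functions $\varphi$ on $\R^2$,
\begin{equation}\label{law}
\lim_{t\to\infty}\varphi\Big(\frac{\log t}{t}\,x(t)\Big)\psi=\varphi\Big(\frac{4\pi}{e^2}(P-\Pf^+)\Big)\psi .
\end{equation}
\end{enumerate}
\end{theorem}

By (a), the spectral subspace in (b) has a non-zero fiber at every total momentum, and $P-\Pf^+$ does not vanish where $|P|>H-E$. So the rate $t/\log t$ is sharp. As $\cH^+\cap\cH_{\rm b}$ is invariant under $a_+^*(f)$, formula (\ref{law}) also covers states with outgoing photons of arbitrary energy.

The logarithm comes from an exact identity, valid at every scale $0<\si\le\kappa$:
\begin{equation}\label{key}
m_\si v+i[H,Z_\si]=q_\si-\Pf-v\circ S_\si,\qquad m_\si=\frac{e^2}{4\pi}\log\frac1\si+O(1).
\end{equation}
Here $q_\si$ is the total momentum minus the vector potential of the modes $|k|\le\si$, the operators $Z_\si$, $S_\si$ are smeared electric fields, and $\circ$ is the symmetrized product. We will average (\ref{key}) over $[0,t]$ with $\si\approx1/t$. The difficulty is that the last two terms may store momentum near the electron. We bound this stored momentum by the square root of the excitation energy, and deduce that it disappears if all the energy is radiated. To prove (b), we show that the time average of a certain virial operator vanishes in states which do not radiate, while the operator is strictly positive at small non-zero excitation energies.

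Several tools are adapted from three dimensions. Positivity in the electric field representation, and the resulting energy inequality and uniqueness of the ground state, are treated in \cite{Hi07}. For asymptotic fields and the subtraction of their energy from $H$ see \cite{FGS01,DG04}, for dilations of soft photons \cite{FGS08,CFFS11}, and for compactness via the pull-through formula \cite{GLL01,HS20}. In Lemma~\ref{positivity} we conjugate the velocity exactly by a Weyl operator with operator-valued argument, so that a reference Hamiltonian stands in front of its ground state. This device is used in \cite{BDG21}, with an argument depending on $x$.

Section~\ref{prelim} collects the estimates on the model which we need, and Theorem~\ref{main} is proven in Section~\ref{motion}. In the Conclusions we interpret the result and say what remains open. The lemmas of Section~\ref{prelim} are proven in the Appendices.

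\section{Preliminaries}\label{prelim}

Applying $e^{i\Pf\cdot x}$ and then the Fourier transform, we identify $\cH$ with $L^2(\R^2_p;\cF)$. Then $P=p$, $x=i\nabla_p$, and the annihilation operators of the fiber are $b(k)=e^{ik\cdot x}a(k)$. From now on $\Phi(f):=b(f)+b^*(f)$ and $\dG(\,\cdot\,)$ act on the fibers, so that $v=p-\Pf-\Phi(g)$. We often use the same symbol for a decomposable operator and its fibers. We write $\dot Y:=i[H,Y]$ and $v\circ Y:=\frac12\sum_l(v_lY_l+Y_lv_l)$. The form domain of $H_p$ is $D(v_1)\cap D(v_2)\cap D(\Hf^{1/2})$.

\begin{lemma}\label{domain} $H_p$ is essentially self-adjoint on $\cC:=\bigcap_nD((N+\Hf)^n)$, and
\[
\|\Hf\psi\|+\|\Hf^{1/2}v\psi\|\le c\|(H_p+1)\psi\|,\qquad\psi\in D(H_p).
\]
\end{lemma}

\noindent Thus identities for $H$-bounded operators can be checked on $\cC$. Using $k\cdot g(k)=0$, we obtain for compactly supported $f\in L^2$
\begin{equation}\label{comm}
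i[H,\Phi(f)]=\Phi(i|k|f)-v\circ\Phi(ikf)+2\Im\lan g,f\ran\cdot v,
\end{equation}
where $v\circ\Phi(ikf)=\Phi(ikf)\cdot v-\frac i2\Phi(k^2f)$. For $\psi$ of bounded energy and a.e.\ $k$ there holds the pull-through formula
\begin{equation}\label{pull}
(H_{p-k}+|k|)b(k)\psi=b(k)H_p\psi+g(k)\cdot v\psi .
\end{equation}
Let $\Hf(\Delta):=\dG(|k|\one_\Delta)$. If $f$ is supported in $\Delta=\{\la/2<|k|\le\la\}$ and $|f|\le c|e||k|^{\alpha-1/2}$, the usual energy bound reads
\begin{equation}\label{shell}
\|\Phi(f)\psi\|\le2\||k|^{-1/2}f\|\,\|\Hf(\Delta)^{1/2}\psi\|+\|f\|\|\psi\|\le c|e|\la^\alpha\|(\Hf(\Delta)+\la)^{1/2}\psi\|.
\end{equation}
The first inequality holds for any $\Delta$. For $\alpha>0$ the second holds also for the ball of radius $\la$.

For $0<\si\le\kappa$ we set $g_\si:=g\one(|k|>\si)$ and
\begin{gather*}
A_\si:=\Phi(g_\si),\quad Z_\si:=\Phi(-ig_\si/|k|),\quad S_{\si,lj}:=\Phi(k_lg_{\si,j}/|k|),\quad q_\si:=p-\Phi(g-g_\si),\\
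m_\si:=1+\int d^2k\,\frac{|g_\si(k)|^2}{|k|}=1+\frac{e^2}{4\pi}\Big(\log\frac\kappa\si+c_\rho\Big),\qquad c_\rho\ge0 .
\end{gather*}
Since $q_\si=v+\Pf+A_\si$, this operator is $H$-bounded uniformly in $p$. Formula (\ref{comm}) gives
\begin{equation}\label{key2}
m_\si v+\dot Z_\si=B_\si,\qquad B_\si:=v+A_\si-v\circ S_\si,
\end{equation}
which is (\ref{key}).

For $\si>0$ we factorize $\cF=\cF_{>\si}\otimes\cF_{<\si}$ according to $|k|$, and write $\Hf^{>\si}$, $\Hf^{<\si}$ etc.\ for the operators on the factors. On $\cF_{>\si}$ we define
\[
v^\si:=-\Pf^{>\si}-\Phi(g_\si),\qquad H^\si:=\tfrac12(v^\si)^2+\Hf^{>\si},\qquad E_\si:=\inf\spec H^\si .
\]
Let $\hR:=\{f\in L^2\,|\,f(-k)=\overline{f(k)}\}$. We realize $\cF$ and $\cF_{>\si}$ as Gaussian $L^2$-spaces in which $\Phi(f)$, $f\in\hR$, are real multiplication operators. Complex conjugation then commutes with $Z_\si$, $S_\si$, $H^\si$ and anticommutes with $A_\si$, $v^\si$.

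\begin{lemma}\label{dia} Let $\lan\,\cdot\,\ran$ be the expectation in a unit vector $\psi\in D(H_p)$. Let $f\in\hR$ have compact support and satisfy $|k|^{-1/2}f\in L^2$.
\begin{enumerate}
\item[(a)] $H_p\ge E$ and $H_p\ge E_\si+\Hf^{<\si}$. Moreover, $E\le ce^2$ and $0\le E-E_\si\le ce^2\si$.
\item[(b)] $|\Re\lan v_j\psi,Y\psi\ran|\le(2\lan\hH\ran)^{1/2}\|Y\psi\|$ for $Y=1$ and $Y=\Phi(f)$. With $H_p-E_\si$ in place of $\hH$, this holds for $Y=\dG(u)$, where $u$ is real and $|u|\le|k|\one(|k|\le\si)$.
\item[(c)] $|\lan P_{{\rm f},j}\ran|\le2\lan\Hf\ran^{1/2}\lan\hH\ran^{1/2}$ and $|\lan\Phi(if)\ran|\le2\||k|^{-1/2}f\|\lan\hH\ran^{1/2}$.
\item[(d)] $\dim\ker(H_0-E)\le1$.
\end{enumerate}
\end{lemma}

\noindent We draw two consequences. By (a), $\Hf^{<\la}\le\hH+c\la$. Summing (\ref{shell}) over dyadic shells, we get
\begin{equation}\label{SZ}
\|S_\si\Pi_\eps\|+\si^{1/2}\|Z_\si\Pi_\eps\|\le c|e|(1+\eps/\si)^{1/2}.
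\end{equation}
Next, (b) and (c) give $|\lan v\ran|+m_\la^{-1/2}|\lan B_\la\ran|\le c\lan\hH\ran^{1/2}\lan\hH+1\ran^{1/2}$. Hence, for $0<\si\le1$ and any component $Y$ of $v$ or of $m_\la^{-1/2}B_\la$,
\begin{equation}\label{form}
\pm Y\le c\si^{-1/2}(\hH+\si),\qquad\|(\hH+\si)^{-1/2}Y\Pi_\si\|\le c .
\end{equation}
This leads to the following compactness property.

\begin{lemma}\label{compact} Let $\si_n\to0$, $0\le\eps_n\le\si_n/4$, $p_n\in\R^2$, and let $e_n\ne0$ be a bounded sequence of charges. Let $\psi_n\in\cF$ be unit vectors with spectral support for $H_{p_n}-E$ in $[\eps_n-\si_n^2,\eps_n+\si_n^2]$. Let $\varrho_n$ be the density matrix obtained from $\psi_n$ by tracing out $\cF_{<\si_n}$ and putting this factor in the vacuum $\Omega$. Then $\sup_n\Tr\varrho_nN<\infty$, and $\{\varrho_n\}$ is precompact in trace norm.

The same is true of the projections on $\phi_n\otimes\Omega$, if $\phi_n\in\cF_{>\si_n}$ are unit vectors with spectral support for $H^{\si_n}-E_{\si_n}$ in $[0,\si_n^2]$.
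\end{lemma}

Finally, let $\cD$ be the span of the vectors $f(H)\psi'$, where $f\in C_0^\infty(\R)$ and $\psi'\in C_0^\infty(\R^2_x)\otimes\cC$. The closure of $\cD\cap\Ran\Pi_{2\eps}$ contains $\Ran\Pi_\eps$.

\begin{lemma}\label{slow}
(a) $\cD\subset D(x)\cap D(P)\cap D(N^{1/2})$, and $x(t)-x=\int_0^tv(s)ds$ on $\cD$. Moreover, $\|\int_0^tv(s)ds\,\Pi_\eps\|\le Ct(\log t)^{-1/2}$ for $t\ge2$.

(b) For $\psi\in\cD$, $\de>0$, $t\ge0$ and $r\ge\max(1,\de t)$,
\[
\|\one(|x|\ge r)\psi_t\|+\|\one(|x|\ge r)v\psi_t\|\le Cr^{-2}.
\]
\end{lemma}

\noindent\textbf{Notation.} Constants $c$ depend only on $\rho$ and on an upper bound for $|e|$. Constants $C$ may also depend on $e$, on an upper bound for the energy, and on other data fixed in a statement, but never on time. We write $k=\om n$ with $\om=|k|$ and $n\in S^1$.

\section{Asymptotic motion of the electron}\label{motion}

We begin with the outgoing field. For $\psi\in D(H)$ let $w_t(k):=|k|^{1/2}e^{it(H+|k|)}a(k)\psi_t$. This is an element of $L^2(\R^2;\cH)$ of norm $\|\Hf^{1/2}\psi_t\|$. By (\ref{pull}),
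\begin{equation}\label{duhamel}
w_t(k)=w_0(k)+i|k|^{1/2}\int_0^tds\,e^{is(H+|k|)}e^{-ik\cdot x}g(k)\cdot v\psi_s .
\end{equation}

\begin{lemma}\label{fields} The limits (\ref{aplus}) exist, leave $\cH_{\rm b}$ invariant and satisfy the canonical commutation relations there. The operator $a_+(f)$ lowers the energy by at least $\operatorname{dist}(0,\supp f)$. For $\psi\in\cH_{\rm b}$, $w_t$ converges weakly to $w_\infty(k)=|k|^{1/2}a_+(k)\psi$.
\end{lemma}

\begin{proof} By (\ref{duhamel}), the derivative of $e^{itH}a(e^{-it|k|}f)\psi_t$ is $ie^{itH}\gamma_t(x)\cdot v\psi_t$, where
\[
\gamma_t(x):=\int d^2k\,\overline{f(k)}g(k)e^{it|k|-ik\cdot x}.
\]
For the creation operator $i\gamma_t$ is replaced by its complex conjugate. If $f\in C_0^\infty(\R^2\setminus\{0\})$, then $\gamma_t$ is bounded, and it is $O(t^{-2})$ for $|x|\le t/2$ by non-stationary phase. So for $\psi\in\cD$ the derivative is integrable by Lemma~\ref{slow}(b). The energy bounds extend the convergence to the remaining $f$ and $\psi$, and give the weak convergence of $w_t$. The commutation relations pass to the limit as identities of forms. By construction,
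\begin{equation}\label{cov}
e^{i(sH+\xi\cdot P)}a_+^{(*)}(f)e^{-i(sH+\xi\cdot P)}=a_+^{(*)}(e^{i(s|k|+\xi\cdot k)}f),
\end{equation}
which gives the statements about the energy transfer.
\end{proof}

For a real function $u$ with $|u(k)|\le|k|$, the form $\int d^2k\,u(k)\lan a_+(k)\psi',a_+(k)\psi\ran$ is bounded on each $\Ran\Pi_\eps$. By (\ref{cov}) it defines a self-adjoint operator $\dG_+(u)$ commuting with $H$ and $P$. The commutation relations give $[\dG_+(u),a_+^*(f)]=a_+^*(uf)$ on $\cH_{\rm b}$.

Let $\mathfrak A$ be the von Neumann algebra of operators which commute with $H$ and, on $\cH_{\rm b}$, with all $a_+^{(*)}(f)$. Its elements commute with every $\dG_+(u)$. By (\ref{cov}), the operators
\[
H^+:=H-\Hf^+,\qquad Q:=P-\Pf^+
\]
are affiliated with $\mathfrak A$. It follows that $H,P,\Hf^+,\Pf^+$ commute. The next lemma says that the outgoing photons can be removed.

\begin{lemma}\label{remove} If $\Xi\in\mathfrak A$ is a non-zero projection, then the spectra of $H$ and $H^+$ on $\Ran\Xi$ have the same infimum. In particular, $H^+\ge E$.
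\end{lemma}

\begin{proof} Clearly $H\ge H^+$. Let $E'$ exceed the infimum for $H^+$. For large $\eps$ and small $\la>0$, the operator $H':=H-\dG_+(|k|\one(|k|>\la))$ has a non-zero spectral subspace for $(-\infty,E')$ in $\Ran\Xi\Pi_\eps$. This subspace is invariant under all $a_+(f)$ with $f$ supported in $|k|\ge\la$. Products of more than $\eps/\la$ such operators vanish on it. Hence it contains a unit vector $\psi$ annihilated by all of them, and $\lan\psi,H\psi\ran=\lan\psi,H'\psi\ran<E'$.
\end{proof}

Now we average identity (\ref{key}). We set $X_T:=\frac{e^2\log T}{4\pi T}\,x(T)$.

\begin{lemma}\label{apriori} For $\psi\in\cD\cap\Ran\Pi_\eps$ we have $\limsup_{T\to\infty}\|(X_T-P)\psi\|\le C\eps^{1/2}\|\psi\|$. The constant is independent of $\psi$ and uniform for bounded $\eps$.
\end{lemma}

\begin{proof} Let $\la_j:=2^{-j}\kappa$ and choose $\si=\la_J\in(\frac1{2T},\frac1T]$. By (\ref{key}),
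\begin{equation}\label{Y}
Y_T:=\frac{m_\si}{T}\int_0^Tv(t)dt-q_\si=\frac1T\int_0^T\big(q_\si(t)-q_\si-\Pf(t)-(v\circ S_\si)(t)\big)dt-\frac{Z_\si(T)-Z_\si}{T}.
\end{equation}
By Lemma~\ref{slow}(a), $(X_T-P-Y_T)\psi\to0$. So it suffices to bound $\|Y_T\Pi_\eps\|$.

Let $\Pi:=\Pi_{2\eps}$ and $D:=(1-\Pi)Y_T\Pi_\eps$. By (\ref{comm}), (\ref{shell}) and Lemma~\ref{domain}, $\|\dot q_\si\Pi\|\le C\si$. Thus $\|\dot Y_T\Pi_\eps\|\le C(m_\si/T+\si)\to0$. Since $2\eps\|D\|\le\|\hH D\|\le\eps\|D\|+\|\dot Y_T\Pi_\eps\|$, we get $\|D\|\to0$.

It remains to estimate the terms on the r.h.s.\ of (\ref{Y}) between two projections $\Pi$. For $\si\le\eps$, formulas (\ref{comm}), (\ref{shell}), (\ref{SZ}) and Lemma~\ref{dia} give
\[
T\|\Pi\dot q_\si\Pi\|+\|\Pi\Pf\Pi\|+T^{-1}\|Z_\si\Pi\|\le C\eps^{1/2}.
\]
Let $j_0$ be the least $j\ge0$ with $\la_j\le\eps$. We write $S_\si=S_{\la_{j_0}}+\sum_{j_0\le j<J}S^j$ with $S^j:=S_{\la_{j+1}}-S_{\la_j}$, and define $Z^j$, $B^j$ in the same way. By Lemma~\ref{dia}(b) and (\ref{SZ}), $\|\Pi(v\circ S_{\la_{j_0}})\Pi\|\le C\eps^{1/2}$.

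To treat $v\circ S^j$, we express $v$ by the fields in the shell $i:=\lfloor j/2\rfloor$. By (\ref{key2}), $\mu v=B^i-\dot Z^i$ with $\mu:=e^2\log2/(4\pi)$. For unit vectors $\psi',\psi''\in\Ran\Pi$ we obtain, suppressing vector indices,
\begin{align*}
\mu\int_0^T\lan v\psi'_t,S^j\psi''_t\ran dt=\int_0^T\big(\lan B^i\psi'_t,S^j\psi''_t\ran+\lan Z^i\psi'_t,\dot S^j\psi''_t\ran\big)dt-\lan Z^i\psi'_t,S^j\psi''_t\ran\Big|_0^T .
\end{align*}
By (\ref{comm}), (\ref{shell}) and Lemmas~\ref{domain}, \ref{dia}(a), we have uniformly in $t$
\[
\sum_i\|B^i\psi'_t\|^2\le C,\quad\sum_{j\ge j_0}\|S^j\psi''_t\|^2\le C\eps,\quad\|Z^i\psi'_t\|\le C\la_j^{-1/2},\quad\|\dot S^j\psi''_t\|\le C\la_j .
\]
We sum over $j_0\le j<J$, using the Cauchy--Schwarz inequality for the first term. After division by $T$ the result is at most $C(\eps^{1/2}+T^{-1/2})$.
\end{proof}

Next we introduce the virial operator. Let $\zeta:[0,\infty)\to[0,1]$ equal $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and let both $\zeta$ and $\theta:=(1-\zeta^2)^{1/2}$ be smooth. For $\si>0$ we set $\zeta_\si:=\zeta(\om/\si)$, $\theta_\si:=\theta(\om/\si)$ and
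\begin{gather*}
r_\si:=2\zeta_\si\partial_\om(\om\zeta_\si g),\qquad\tilde q_\si:=p-\Phi(r_\si),\\
V_\si:=\dG(|k|\zeta_\si^2)-v\circ\dG(k\zeta_\si^2)+\tfrac12v\circ\tilde q_\si .
\end{gather*}
The function $r_\si$ is real, equals $g$ for $|k|\le\min(\si,\kappa)$, vanishes for $|k|\ge2\si$, and satisfies $|r_\si|\le c|e||k|^{-1/2}$. Hence $\tilde q_\si$ is $H$-bounded, and $V_\si$ is a bounded form on each $\Ran\Pi_\eps$.

\begin{lemma}\label{virial} For unit vectors $\psi\in\Ran\Pi_\eps\subset\cH$ we have, with $C$ independent of $\psi$,
\[
\limsup_{T\to\infty}\Big|\frac1T\int_0^T\lan\psi_t,V_\si\psi_t\ran dt\Big|\le C\lan\psi,\Hf^+\psi\ran^{1/2}.
\]
\end{lemma}

\begin{proof} By density we may assume $\psi\in\cD$. We fix $\de\in(0,1)$ and $K\ge1$, and set $\la:=K/T$, $R:=\de T$. We embed $L^2(\R^2)$ in $L^2(\R\times S^1,d\om\,dn)$ by $f\mapsto\om^{1/2}f(\om n)$, extended by zero, and put $y:=i\partial_\om$. Let $F(y):=RF_0(y/R)$, where $F_0$ is smooth and bounded, $0\le F_0'\le1$, and $F_0(s)=s$ for $|s|\le1$. We define
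\[
\beta:=\om^{1/2}\zeta_\si\theta_\la,\qquad d:=\beta F(y)\beta,\qquad d':=i[\om,d]=\beta F'(y)\beta .
\]
Then $i[H,\dG(d)]=\dG(d')-v\circ\dG(nd')+v\circ\Phi(idg)$. For large $T$ we have $\beta^2=\om\zeta_\si^2-\om\zeta_\la^2$ and $i\beta y\beta g=-\frac12(r_\si-r_\la)$. Therefore
\begin{equation}\label{vir}
i[H,\dG(d)]=V_\si-\tfrac12v\circ\tilde q_\la+v\circ\Phi(f_0)-\dG(d'')+v\circ\dG(nd''),
\end{equation}
where $f_0:=i\beta(F(y)-y)\beta g$ and $d'':=\om\zeta_\la^2+\beta(1-F'(y))\beta$. We take the expectation of (\ref{vir}) in $\psi_t$ and average over $[0,T]$.

The l.h.s.\ contributes $O(\de)$, because $\pm d\le CR\om$. As $|F(y)-y|\le Cy^2/R$ and
\begin{equation}\label{tail}
\|y^2\beta g\|\le C\la^{-1},
\end{equation}
the term with $f_0$ contributes $O(1/(\de K))$. By Lemma~\ref{slow}(a), $\|\tilde q_\la\psi\|$ is bounded in $T$, and by (\ref{comm}) the derivative of $\tilde q_\la(t)\psi$ is $O(K/T)$. So an integration by parts, together with Lemma~\ref{slow}(a), shows that the contribution of $v\circ\tilde q_\la$ tends to zero.

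Since $0\le d''\le\om$ and $d''$ commutes with $n$, the Cauchy--Schwarz inequality and Lemma~\ref{domain} bound the last two terms by $C\lan\psi_t,\dG(d'')\psi_t\ran^{1/2}$, with $C$ independent of $\psi,\de,K$. Let
\[
u_t:=\beta a(\,\cdot\,)\psi_t=\zeta_\si\theta_\la e^{-it(H+\om)}w_t .
\]
Then $\beta b(\,\cdot\,)\psi_t=e^{i\om n\cdot x}u_t$, and $e^{i\om n\cdot x}$ shifts $y$ by $-n\cdot x$. Hence
\begin{equation}\label{three}
\lan\psi_t,\dG(d'')\psi_t\ran^{1/2}\le\|\one(\om\le2\la)w_t\|+\|\one(|x|\ge R/2)u_t\|+\|\one(|y|\ge R/2)u_t\|.
\end{equation}
We estimate these three terms uniformly in $0\le t\le T$.

For the first term we use (\ref{duhamel}). By Lemma~\ref{slow}(b), applied with an arbitrarily small speed, $(e^{-ik\cdot x}-1)v\psi_s\to0$ uniformly in $s\le T$ and $|k|\le2\la$. For such $k$, an integration by parts and Lemma~\ref{slow}(a) give $\int_0^te^{is|k|}v(s)\psi\,ds=o(T)$. Since $\|\one(\om\le2\la)\om^{1/2}g\|\le CK/T$, the first term tends to zero. So does the second, as its square is at most $\|\one(|x|\ge R/2)\psi_t\|\|\Hf\psi_t\|$.

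For the third term we write (\ref{duhamel}) as
\begin{equation}\label{ut}
u_t=\zeta_\si\theta_\la e^{-it(H+\om)}w_{t'}+i\int_{t'}^tds\,e^{-i(t-s)H}e^{-i\om(t-s+n\cdot x)}\beta g\cdot v\psi_s .
\end{equation}
Let $R_s:=R/4+|t-s|/2$, so that $R_s\ge\de s/4$. On $|x|\le R_s$, the number $t-s+n\cdot x$ has distance at least $R_s$ from $[R/2,\infty)$ if $s\ge t$, and from $(-\infty,-R/2]$ if $s\le t$. After $y$ is restricted to the respective half-line, the integrand has norm at most $C\la^{-1}R_s^{-2}$, by (\ref{tail}) and Lemma~\ref{slow}(b). The integral is then $O(1/(\de K))$.

On $y\le-R/2$ we take $t'=0$. The first term of (\ref{ut}) tends to zero there, because $e^{-it\om}$ increases $y$ and $\theta_\la w_0\to w_0$. On $y\ge R/2$ we let $t'\to\infty$ and use the weak convergence of $w_{t'}$. Altogether, (\ref{three}) is at most $\|w_\infty\|+O(1/(\de K))+o(1)$, and $\|w_\infty\|^2=\lan\psi,\Hf^+\psi\ran$. We let $T\to\infty$, then $K\to\infty$, and then $\de\to0$.
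\end{proof}

We call $\eps>0$ \emph{admissible} if there are $\si,\eta,c_0>0$ such that $\lan\psi,V_\si\psi\ran\ge c_0$ for all $p$ and all unit vectors $\psi\in\cF$ with spectral support for $H_p-E$ in $[\eps-\eta,\eps+\eta]$.

\begin{lemma}\label{positivity}
(a) There is $\eps_0>0$, uniform for bounded $e\neq0$, such that every $\eps\in(0,\eps_0)$ is admissible.

(b) Let $0<\eps_1<\eps_2<27/2$. If $|e|$ is small enough, every $\eps\in[\eps_1,\eps_2]$ is admissible.
\end{lemma}

\begin{proof} Suppose that (a) fails. Then there is a sequence of data $\eps\to0$, $e\to e_\infty$, $p$, $\psi$, whose index we suppress, with the following properties. With $\si:=4\eps$, the unit vector $\psi$ has spectral support in $[\eps-\si^2,\eps+\si^2]$, and $\lan\psi,V_\si\psi\ran\le o(\si)$. We drop the subscript $\si$ from $m,q,\tilde q,A,S,Z$. With $\ell:=\log(\kappa/\si)$ we have $e^2/m\le4\pi/\ell\to0$ and $m\le c\ell$.

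\emph{Step 1: Soft photon bounds.} Let $H_<:=\Hf^{<2\si}$. By Lemma~\ref{dia}(a), $\|H_<^{1/2}\Pi_\si\|^2\le c\si$. Together with (\ref{pull}), this gives
\[
I:=\int_{|k|\le2\si}d^2k\,|k|\,\lan b(k)\psi,(H_{p-k}-E_{2\si}+|k|)b(k)\psi\ran\le c\si^2+c\si^{3/2}.
\]
Since $H_{p-k}-E_{2\si}\ge H_<$, we have $I\ge\|H_<\psi\|^2$. Moreover $H_{p-k}\ge\frac12(v-k)^2$ and $b(k)v=(v-k)b(k)-g(k)$. We conclude that
\begin{equation}\label{moments}
\|H_<\psi\|^2\le c\si^{3/2},\qquad\|H_<^{1/2}v\psi\|^2\le c\si .
\end{equation}
By Lemma~\ref{dia}(b), the second term of $V_\si$ contributes $O(\si^{5/4})$. By (\ref{comm}), (\ref{shell}) and (\ref{moments}), $\|[H,\tilde q]\psi\|\le c\si^{3/2}$. As $\|\tilde q\Pi_\si\|\le cm^{1/2}$, we get
\begin{equation}\label{qslow}
\|(\hH-\eps)\tilde q\psi\|\le c\si^{3/2}.
\end{equation}

\emph{Step 2: The last term of $V_\si$.} Let $L:=\ell^{1/4}$ and $\Pi:=\Pi_{L\si}$. We write $\approx$ for equality of vectors up to $o((m\si)^{1/2})$. Lemma~\ref{dia} and (\ref{SZ}) give
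\[
\|\Pi\Pf\Pi\|+\|\Pi(v\circ S)\Pi\|+\|\Pi\dot Z\Pi\|\le c|e|L^{3/2}\si^{1/2}+cL\si .
\]
Hence $m\Pi v\psi\approx\Pi q\psi$ by (\ref{key}). By (\ref{shell}), $\|(\tilde q-q)\psi\|\le c|e|\si^{1/2}$, so $\tilde q\psi\approx q\psi$. By (\ref{qslow}),
\[
\|(1-\Pi)\tilde q\psi\|\le c\si^{1/2}L^{-1},\qquad\|(\hH+\si)^{1/2}(1-\Pi)\tilde q\psi\|\le c\si L^{-1/2}.
\]
The first bound yields $m\Pi v\psi\approx\Pi\tilde q\psi\approx q\psi$. The second, combined with (\ref{form}), yields $\lan v\psi,(1-\Pi)\tilde q\psi\ran=o(\si)$. Thus $\Re\lan v\psi,\tilde q\psi\ran\ge\|q\psi\|^2/(2m)-o(\si)$. Our assumption on $V_\si$ now implies
\begin{equation}\label{small}
\lan\psi,\Hf^{<\si}\psi\ran+m^{-1}\|q\psi\|^2=o(\si).
\end{equation}

\emph{Step 3: The modes $|k|>\si$.} Choose a real unit vector $\phi\in\cF_{>\si}$ with spectral support for $H^\si-E_\si$ in $[0,\si^2]$. Let $\varrho$ be either of the two density matrices which Lemma~\ref{compact} associates with $\psi$ and $\phi$. We have $v^\si=v-q+\Pf^{<\si}$, and $q\psi\to0$, $\Pf^{<\si}\psi\to0$ by (\ref{small}), (\ref{moments}). So in both cases $\Tr\varrho H_0\le E+o(1)$, in the sense of forms.

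Since $\Tr\varrho N$ is bounded, replacing $e$ by $e_\infty$ in $H_0$ changes $\Tr\varrho H_0$ by $o(1)$. Also, $E$ is upper semicontinuous in $e$. By lower semicontinuity of closed forms, every limit point of the $\varrho$ is therefore supported in the ground state space of $H_0$ at charge $e_\infty$. By Lemmas~\ref{compact} and \ref{dia}(d), both sequences converge to the same projection of rank one. Consequently, $\chi:=(\lan\phi|\otimes1)\psi\in\cF_{<\si}$ satisfies
\begin{equation}\label{product}
\|\psi-\phi\otimes\chi\|\to0 .
\end{equation}
We note that $\|Y\chi\|\le\|Y\psi\|$ for operators $Y$ on $\cF_{<\si}$. The bound on $\lan\phi,N\phi\ran$ gives $\|S\phi\|\le c$ and $\|Z\phi\|\le c|e|\si^{-1/2}$.

\emph{Step 4: A trial vector.} Let $u:=q/m$ and $U:=e^{iu\cdot Z}$. The operators $u_j,Z_j$ commute with each other. As $U$ implements a Bogolubov transformation of finitely many compactly supported modes, it preserves $\cC$. Put $g':=g-g_\si$, $G_{lj}:=\Phi(ik_lg'_j)$ and $G^0:=\Phi(i|k|g')$. The commutator expansions terminate and give, on $\cC$,
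\begin{align*}
U^*vU&=v^\si+u-\Pf^{<\si}-Su+m^{-1}GZ,\\
U^*\Hf U&=\Hf+u\cdot A+\tfrac12(m-1)u^2-m^{-1}G^0\cdot Z+\tfrac12m^{-2}\||k|^{1/2}g'\|^2Z^2 .
\end{align*}
We evaluate the energy of $\psi':=U(\phi\otimes\chi)$ with these formulas, approximating $\phi\otimes\chi$ by means of the operators $J_s$ of Appendix~\ref{appA}. Since $\phi$ is real, $\lan\phi,A\phi\ran=0$, and the scalar products of $v^\si\phi$ with $\phi$, $S\phi$, $Z\phi$ are purely imaginary. So all cross terms with $v^\si$ vanish, and $H^\si$ appears in front of $\phi$. By (\ref{shell}), $\|G\chi\|+\|G^0\chi\|\le c|e|\si^{3/2}$. Using $E_\si\le E$, (\ref{moments}) and (\ref{small}), we obtain
\[
\lan\psi',\hH\psi'\ran\le\si^2+\lan\chi,\Hf^{<\si}\chi\ran+c\big(m^{-1}\|q\chi\|^2+\|\Pf^{<\si}\chi\|^2+e^2\si/m\big)=o(\si).
\]
On the other hand, $\|(U-1)\phi\otimes\chi\|\le\|u\chi\|\|Z\phi\|\to0$. So $\|\psi'-\psi\|\to0$ by (\ref{product}), and
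\[
\lan\psi',\hH\psi'\ran\ge(\eps-\si^2)|\lan\psi,\psi'\ran|^2=\si/4-o(\si).
\]
This contradiction proves (a).

For (b) we take $\eta:=|e|$ and fix $\si>15$ with $\supp\rho\subset\{|k|<\si\}$. The number of photons with $|k|>\si$ is conserved, and it vanishes at the energies considered. Furthermore $\tilde q_\si=v+\Pf-\Phi(r_\si-g)$, where $r_\si-g$ is $O(e)$ and vanishes for $|k|\le\kappa$. Since $\|(H-\eps)\psi\|=O(e)$, we get
\[
\lan\psi,V_\si\psi\ran=\eps-\tfrac12\Re\lan v\psi,\Pf\psi\ran+O(e).
\]
With $h:=\lan\psi,\Hf\psi\ran$ we have $\|\Hf^{1/2}v\psi\|^2=\Re\lan v^2\psi,\Hf\psi\ran+O(e)\le2h(\eps-h)+O(e)$. Hence
\[
|\lan v\psi,\Pf\psi\ran|^2\le h\|\Hf^{1/2}v\psi\|^2\le\tfrac8{27}\eps^3+O(e).
\]
Thus $\lan\psi,V_\si\psi\ran\ge\eps(1-\sqrt{2\eps/27})-O(|e|^{1/2})$, which gives (b).
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}.} (a) Let $u:=p/m_\si$ and $U:=e^{iu\cdot Z_\si}$. Then
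\[
U^*H_pU=\tfrac12\big(u-S_\si u-\Pf-\Phi(g)\big)^2+\Hf+u\cdot A_\si+\tfrac12(m_\si-1)u^2 .
\]
For $\psi\in\cC$ the vectors $S_\si\psi$, $A_\si\psi$ stay bounded as $\si\to0$. So $\lan U\psi,H_pU\psi\ran\to\lan\psi,H_0\psi\ran$, and $\inf\spec H_p\le E$. The converse inequality is in Lemma~\ref{dia}(a). The other statements follow from Lemmas~\ref{fields}--\ref{apriori} and the discussion of $\dG_+$.

(b) We claim that an admissible $\eps$ is not in $\spec(H^+-E)$. Otherwise the projection $\Xi:=\one(|H^+-E-\eps|\le\eta)\in\mathfrak A$ is non-zero for every $\eta>0$. By Lemma~\ref{remove} there is a unit vector $\psi\in\Ran\Xi\Pi_{\eps+\eta}$. Since $H\ge H^+$, its spectral support for $\hH$ lies in $[\eps-\eta,\eps+\eta]$, and $\lan\psi,\Hf^+\psi\ran\le2\eta$. Admissibility and Lemma~\ref{virial} then give $c_0\le C\eta^{1/2}$ for all small $\eta$, which is impossible.

By Lemma~\ref{positivity}, $H^+-E$ thus has no spectrum in $(0,\eps_0)$, with $\eps_0$ as stated in the theorem. Since $0\le H^+-E\le\hH$, it vanishes on $\Ran\one(\hH<\eps_0)$.

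(c) Fix $\xi\in\R^2$ and let $W$ be a weak limit point of the unitaries $W_t:=e^{i\xi\cdot X_t}$ as $t\to\infty$. We have $\|[W_t,(H+1)^{-1}]\|=O(\log t/t)$, and $W_t$ commutes with $e^{itH}a^{(*)}(e^{-it|k|}f)e^{-itH}$. By Lemma~\ref{fields}, $W\in\mathfrak A$.

For $\psi\in\cD$, Duhamel's formula and the relation $e^{-is\xi\cdot P}x(t)e^{is\xi\cdot P}=x(t)-s\xi$ give
\[
\|(W_t-e^{i\xi\cdot P})\psi\|\le|\xi|\,\|(X_t-P)\psi\|+o(1).
\]
By Lemma~\ref{apriori} and $|\Pf^+|\le\hH$, the operator $D:=e^{-i\xi\cdot Q}W-1\in\mathfrak A$ satisfies $\|D\Pi_\eps\|\le C\eps^{1/2}$ for $\eps\le1$.

Suppose that $D\ne0$ on $\cH^+$. Then $\Xi:=\one(H^+=E)\one(D^*D\ge\de)$ is a non-zero projection in $\mathfrak A$ for some $\de>0$. By Lemma~\ref{remove}, $\Xi\Pi_\eps\neq0$ for all $\eps>0$, which contradicts the bound on $D\Pi_\eps$.

Hence $W_t\psi\to e^{i\xi\cdot Q}\psi$ weakly for $\psi\in\cH^+$. The convergence is strong, because the norms agree. This gives (\ref{law}) for Schwartz functions $\varphi$ by Fourier transformation, and then for all bounded continuous $\varphi$ by tightness. \hfill$\Box$

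\section{Conclusions}

Theorem~\ref{main} has a simple heuristic reading. By the time $t$ the electron has set in motion its Coulomb field up to distances of order $t$, so that its mass is $m_{1/t}\approx(e^2/4\pi)\log t$. It keeps the momentum $Q=P-\Pf^+$, while its velocity $Q/m_{1/t}$ and its kinetic energy $Q^2/(2m_{1/t})$ tend to zero. This is the quantum counterpart of the return to rest found in \cite{HTF18}. The charge has zero asymptotic velocity, but it still escapes to infinity if $Q\neq0$. The coefficient $4\pi/e^2$ does not depend on the form factor, and it is singular at $e=0$.

Two questions are left open. We have not shown that $\cH^+=\cH$. Outside $\cH^+$ we only obtain the upper bound of part (a), and an extension of (\ref{law}) by our method requires excluding non-radiating excitations of large energy. We have also not shown that $Q$ has trivial kernel in the region $|P|\le H-E$. Spin is not covered, as Lemma~\ref{dia} relies on its absence.

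\appendix

\section{Proof of Lemma~\ref{domain}}\label{appA}

See \cite{HH08} for a related commutator argument. The functions $e^{-isk_j}g_j$ belong to $i\hR$, so their fields commute. Hence
\begin{equation}\label{group}
s\mapsto\Gamma(e^{isk_j})\exp\Big(i\Phi\Big(\int_0^se^{-is'k_j}g_j\,ds'\Big)\Big)
\end{equation}
is a unitary group. It preserves $\cC$ and has the generator $P_{{\rm f},j}+\Phi(g_j)$ there. So $v_j$ is essentially self-adjoint on $\cC$.

Let $J_s:=e^{-s(N+\Hf)}$ for $0<s\le1$, and $g^{(s)}:=(1-e^{-s(1+|k|)})g$. Then $[b(g),J_s]=-J_sb(g^{(s)})$ and $\|g^{(s)}\|\le cs$. By the number bounds, $[J_s,v_j]$ and $[[J_s,v_j],v_j]$ have norm $O(s^{1/2})$. For $\psi\in D(H_p)$ and $\psi'\in\cC$ we have $J_s\psi\in\cC$ and
\[
\lan\psi',(H_pJ_s-J_sH_p)\psi\ran=\sum_j\Big(\lan[J_s,v_j]\psi',v_j\psi\ran+\tfrac12\lan[[J_s,v_j],v_j]\psi',\psi\ran\Big).
\]
Thus $J_s\psi\to\psi$ in the graph norm as $s\to0$, and $\cC$ is a core. For $\psi\in\cC$,
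\[
\|H_p\psi\|^2\ge\|\Hf\psi\|^2+\|\Hf^{1/2}v\psi\|^2-\|v\psi\|\,\|\Phi(i|k|g)\psi\| .
\]
The last product is at most $c\lan\psi,(H_p+1)\psi\ran$, which gives the estimate. \hfill$\Box$

\section{Proof of Lemma~\ref{dia}}

We allow $\si=0$, in which case $\cF_{<0}=\mathbb C$, $H^0=H_0$ and $E_0=E$. We regard $\psi\in\cC$ as an $\cF_{<\si}$-valued function on the Gaussian space of $\cF_{>\si}$, with pointwise norm $|\psi|$. By (\ref{group}), $U_s:=e^{isv_j^\si}$ is the product of a measure preserving transformation and a shift with a positive Radon--Nikodym factor. Hence $U_s|\psi|=|U_s\psi|$.

Let $Y$ be the sum of a real multiplication operator and a symmetric operator on $\cF_{<\si}$, both defined on $\cC$. By dominated convergence,
\[
|\psi-isY\psi|=(|\psi|^2+s^2|Y\psi|^2)^{1/2}=|\psi|+o(s)\quad\text{in }L^2 .
\]
Since $U_s\psi=\psi-isY\psi+is(v_j^\si+Y)\psi+o(s)$, we obtain $|\psi|\in D(v^\si_j)$ and
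\begin{equation}\label{kato}
\|v_j^\si|\psi|\,\|\le\|(v_j^\si+Y)\psi\| .
\end{equation}
As $e^{-t\Hf^{>\si}}$ preserves positivity, the expectation of $\Hf^{>\si}$ in $|\psi|$ is at most that in $\psi$. The operator $v_j-v_j^\si$ is of the same type as $Y$. Therefore, for any $Y_1,Y_2$ of this type,
\begin{equation}\label{master}
\tfrac12\sum_j\|(v_j+Y_j)\psi\|^2+\lan\psi,\Hf^{>\si}\psi\ran\ge E_\si\|\psi\|^2 .
\end{equation}
For $Y_j=0$ this gives the first two statements of (a), and $E\ge E_\si$. The trial vectors $\Omega$ and $\phi\otimes\Omega$ give $E\le\frac12\|g\|^2$ and $E\le E_\si+\frac12\|g-g_\si\|^2$. To get (b), we take one $Y_j$ equal to $sY$ in (\ref{master}) and optimize over $s\in\R$.

For (c) let $\si=0$. The operators $b(f)$, $f\in\hR$, are directional derivatives, and $b(f)\psi=0$ a.e.\ where $\psi=0$. We write $(\bar\psi/|\psi|)\,b(\,\cdot\,)\psi=\alpha_1+i\alpha_2$, where $\alpha_1,\alpha_2$ are $\hR$-valued and vanish where $\psi=0$. By the chain rule, $\alpha_1=b(\,\cdot\,)|\psi|$. Moreover,
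\[
\lan\Hf\ran=\|\om^{1/2}\alpha_1\|^2+\|\om^{1/2}\alpha_2\|^2,\quad\lan\Pf\ran=2\lan\alpha_1,ik\alpha_2\ran,\quad\lan\Phi(if)\ran=2\lan|\psi|f,\alpha_2\ran .
\]
The first formula and (\ref{kato}) give $\|\om^{1/2}\alpha_2\|^2\le\lan\hH\ran$, and the other two then give (c). All these bounds extend to $D(H_p)$ by Lemma~\ref{domain}.

For (d), we have seen that the form of $H_0$ is real and does not increase under $\psi\mapsto|\psi|$. By the Beurling--Deny criterion, $e^{-H_0}$ preserves positivity. Suppose that the indicator function of a measurable set commutes with $e^{-H_0}$. Applying it to $\Omega=1$, we see that it lies in $D(\Hf^{1/2})$. Its directional derivatives vanish a.e.\ on each of its two level sets, so it is constant. Thus $e^{-H_0}$ is ergodic. For a positive, positivity preserving and ergodic operator the top of the spectrum is at most a simple eigenvalue \cite[Theorem XIII.43]{RS4}. \hfill$\Box$

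\section{Proof of Lemma~\ref{compact}}

We drop the index $n$. For $|k|>\si$ let $R_k:=(H_{p-k}-E-\eps+|k|)^{-1}$, so that $\|R_k\|\le2/|k|$. By (\ref{pull}),
\[
b(k)\psi=u(k)+R_kb(k)(\hH-\eps)\psi,\qquad u(k):=R_k\,g(k)\cdot v\psi .
\]
The last term has norm at most $c\si^{-3/2}\si^2\to0$ in $L^2(\{|k|>\si\};\cF)$. The function $u$ is supported in $\supp\rho$. By the resolvent identity, it is bounded and Lipschitz on $\{|k|\ge\la'\}$, uniformly in large $n$, for each $\la'>0$.

For small $\om=|k|>\si$ we compare $R_k$ with $R^0_\om:=(\hH-\eps+\om)^{-1}\le2(\hH+\om)^{-1}$. We have $H_{p-k}-H_p=-k\cdot v+k^2/2$. By (\ref{form}), this is bounded as a form by $c\om^{1/2}(\hH+\om)$. The Neumann series and (\ref{form}) give
\[
\|(R_k-R^0_\om)v\psi\|\le c\|(R^0_\om)^{1/2}v\psi\|\le c .
\]
Now fix $\la\in(0,\kappa)$ and insert $m_\la v=B_\la-i[\hH-\eps,Z_\la]$. Since $\|R^0_\om(\hH-\eps)\|\le1$, we get
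\[
\|R^0_\om v\psi\|\le m_\la^{-1}\|R^0_\om B_\la\psi\|+c_\la ,
\]
with $c_\la$ independent of $n$. By the spectral theorem and (\ref{form}),
\[
\int_\si^\infty d\om\,\|R^0_\om B_\la\psi\|^2=\|(R^0_\si)^{1/2}B_\la\psi\|^2\le cm_\la .
\]
As $|g|^2d^2k\le ce^2d\om\,dn$, we conclude that for small $\la'$
\[
\int_{\si<|k|<\la'}d^2k\,\|u(k)\|^2\le\frac{ce^2}{m_\la}+c_\la\la'\le\frac{c}{\log(\kappa/\la)}+c_\la\la' .
\]
This can be made arbitrarily small by choosing first $\la$ and then $\la'$.

It follows that $\Tr\varrho_nN$ is bounded. Let $\Theta$ be the projection in $L^2(\R^2)$ onto the span of the indicator functions of a fine finite partition of $\supp\rho\cap\{|k|\ge\la'\}$. By the above, $\limsup_n\Tr\varrho_n\dG(1-\Theta)$ can be made arbitrarily small. The projection $\Gamma(\Theta)\one(N\le M)$ has finite rank, and
\[
1-\Gamma(\Theta)\one(N\le M)\le\dG(1-\Theta)+N/M .
\]
This proves precompactness.

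Lemmas~\ref{domain}, \ref{dia} and formulas (\ref{pull}), (\ref{key2}), (\ref{form}) remain valid at scales $\la>\si$, with the same proofs and constants, if $(\cF,g,E)$ is replaced by $(\cF_{>\si},g_\si,E_\si)$. So the argument applies to $\phi_n$ as well, with $p=0$ and $\eps=0$. \hfill$\Box$

\section{Proof of Lemma~\ref{slow}}

We call a decomposable operator regular if its fibers are smooth in $p$ in norm, with all derivatives bounded. Since $\nabla_pH_p=v$ and $\partial_{p_l}v_j=\de_{lj}$, the Helffer--Sj\"ostrand formula shows that $f(H)$ and $vf(H)$ are regular for $f\in C_0^\infty(\R)$. The bounds are uniform for $f$ in bounded subsets of $C_0^\infty(\R)$. Regular operators have bounded multiple commutators with $x=i\nabla_p$.

(a) Regularity gives $\cD\subset D(x)$ and the formula for $x(t)$, while $\cD\subset D(P)$ is clear. For $\psi'\in C_0^\infty(\R^2)\otimes\cC$, formula (\ref{duhamel}) and $g\in L^2$ give $\|N^{1/2}\psi'_t\|\le C(1+|t|)$. So $f(H)\psi'\in D(N^{1/2})$ by Fourier transformation of $f$.

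By Lemma~\ref{domain} and the energy bounds, $\|B_\si\Pi_\eps\|\le Cm_\si^{1/2}$. We integrate (\ref{key2}) with $\si=\kappa/t$ and use (\ref{SZ}). This gives the bound in (a).

(b) It suffices to consider $\psi=f(H)\psi'$ and large $r$. Let $\tilde f\in C_0^\infty(\R;[0,1])$ equal one on $\supp f$, and put $B:=e^{-i\tau H}\tilde f(H)$. This is a regular contraction. By (a) we can fix $\tau$ so large that $\|\partial_{p_j}B\|\le\de\tau/8$. For $t=M\tau+s$, with $M\in\mathbb N_0$ and $0\le s<\tau$, we have
\[
\psi_t=e^{-isH}f(H)B^M\psi',\qquad M\le r/(\de\tau).
\]
The operators $e^{-isH}f(H)$ and $ve^{-isH}f(H)$ are regular. So their parts mapping $|x|\le3r/4$ to $|x|\ge r$ are $O(r^{-\infty})$, and it suffices to show that
\begin{equation}\label{halfplane}
\|\one(\pm x_j\ge r/2)B^M\psi'\|=O(r^{-\infty}).
\end{equation}

We use a Combes--Thomas argument. Let $\nu$ be a Schwartz function on $\R^2$ of integral one, whose Fourier transform is compactly supported and constant near zero. Put $L:=r^{1/2}$ and let $B_L$ be the convolution of $B$ in $p$ with $L^2\nu(L\,\cdot\,)$. Then $B-B_L$ and its derivatives are $O(L^{-\infty})$, so $\|B^M-B_L^M\|=O(r^{-\infty})$. The function $B_L$ is entire, and its second derivatives are bounded on $|\Im p|\le1/L$, uniformly in $L$.

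Let $\xi$ be $\pm1/L$ times the $j$-th unit vector. By Taylor's formula, for large $r$,
\[
\|e^{\xi\cdot x}B_Le^{-\xi\cdot x}\|=\sup_p\|B_L(p+i\xi)\|\le1+\frac{\de\tau}{8L}+O(L^{-2})\le e^{\de\tau/(4L)} .
\]
Since $\psi'$ has compact support in $x$, we obtain
\[
\|\one(\pm x_j\ge r/2)B_L^M\psi'\|\le Ce^{-r/(2L)}e^{r/(4L)}=Ce^{-\sqrt r/4}.
\]
This proves (\ref{halfplane}). \hfill$\Box$

\end{document}
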